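\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}

\title{Exact and Stable Recovery of Rotations on Every Measurement Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robust synchronization over $SO(d)$ asks for $n$ rotations, given measurements of their ratios along the edges of a graph. Each measurement is correct with probability $p$ and is otherwise a uniformly random rotation. Wang and Singer proved that a convex relaxation of the least unsquared deviation (LUD) cost is exact and stable on complete and random graphs when $p$ is large enough, and asked what happens on general graphs. We answer this question for every graph. First, we show that a lifted relaxation of LUD, solvable in polynomial time, is stable against perturbations of any size as soon as $p^2k$ exceeds a polylogarithm, where $k$ is the edge connectivity. No spectral gap is needed. The relaxation also tolerates adversarial outliers, with an optimal constant. Second, we show that on every graph, no estimator is stable when $p^2k$ is small. Finally, we show that the threshold for exact recovery is the connectivity threshold of bond percolation, and for every fixed $p$ we give a polynomial-time algorithm that comes arbitrarily close to it on every graph.
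\end{abstract}

\section{Introduction}

Let $SO(d)$, $d\ge2$, be the group of $d\times d$ orthogonal matrices of determinant one. In the synchronization problem an unknown rotation $R_i\in SO(d)$ sits at each vertex of a graph $\cG=(V,E)$, and each edge $e=(i,j)$ carries a measurement of the ratio
\[
G_e=G_{ij}=R_i^TR_j .
\]
The task is to recover the ratios, which determine the rotations up to a common factor. The problem arises in structure from motion, alignment of 3-D scans, sensor network localization and cryo-electron microscopy; see the references in \cite{WS}. In these applications many measurements are outliers. The standard model \cite{Singer,WS} is
\begin{equation}\label{eq:model}
R_e=\begin{cases}G_e&\text{with probability }p\quad(e\text{ is \emph{good}}),\\
\text{a Haar distributed rotation}&\text{with probability }1-p\quad(e\text{ is \emph{bad}}),\end{cases}
\end{equation}
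independently over the edges. One observes rotations $Y_e$ that are perturbations of the $R_e$. An estimator is \emph{exact} if it returns the true ratios when $Y_e=R_e$ for all $e$. It is \emph{stable} if its error is comparable to the size of the perturbations.

Wang and Singer \cite{WS} compared two approaches. One minimizes a semidefinite relaxation of the least unsquared deviation (LUD) cost. It is efficient and stable, but it requires a large proportion of good edges, and it was analyzed on complete and Erd\H{o}s--R\'enyi graphs. The other searches for cycles along which the measurements multiply to the identity. It works for much smaller $p$, but its cost is exponential in the cycle length and it is sensitive to perturbations. Wang and Singer asked for conditions for exact and stable recovery on general graphs, and expected the spectral gap of the graph to enter them. The question matters because measurement graphs that come from spatial or temporal proximity have very small spectral gaps.

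In this paper we find the thresholds for both kinds of recovery on every graph. Write $n=|V|$ and $m=|E|$, and let $k$ be the edge connectivity, that is, the size of a minimum cut.

\emph{The threshold for stable recovery is $p\asymp1/\sqrt k$, up to a polylogarithmic factor.} If $p^2k\ge C\log^7m$, a lifted relaxation of LUD is exact and stable at all noise levels (Theorem \ref{thm:stable}). If $p^2k$ is small, no estimator is stable, whatever its running time (Theorem \ref{thm:lower}). The spectral gap is needed in our results only to account for additional outliers placed by an adversary.

\emph{The threshold for exact recovery is the percolation threshold.} Recovery is impossible unless the good edges connect the graph. If they do so with high probability at a rate $p_0$, then at any fixed rate $p\ge(1+\gamma)p_0$ a cycle-based algorithm recovers all the rotations in polynomial time (Theorem \ref{thm:exact}). More generally, for fixed $p_0<p$, any single ratio that some estimator recovers with high probability at rate $p_0$ is recovered in polynomial time at rate $p$ (Theorems \ref{thm:perc} and \ref{thm:converse}). This algorithm tolerates polynomially small perturbations.

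Section \ref{sec:prior} reviews earlier guarantees. Section \ref{sec:relax} defines the relaxation, Section \ref{sec:stable} proves that it is stable, and Section \ref{sec:lower} gives the corresponding lower bounds. Section \ref{sec:exact} treats exact recovery, and Section \ref{sec:summary} summarizes.

Throughout, $d$ is fixed, and $C,c>0$ denote constants that depend only on $d$. The graph is connected, may have parallel edges, and has $m\ge\max(n,4)$. Each edge has a fixed orientation, and traversing it backwards transposes its measurement. The set of good edges is $H$. For matrices, $\|\cdot\|$ is the Frobenius norm and $\|\cdot\|_2$ is the operator norm.

\section{Earlier Recovery Guarantees}\label{sec:prior}

\subsection{Relaxations and Descent Methods}

Spectral and semidefinite relaxations of least squares \cite{Singer,BSS} give approximate solutions, but in the presence of outliers their error does not vanish with the perturbations. The LUD relaxation of \cite{WS} is
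\begin{equation}\label{eq:WS}
\min\sum_{(i,j)\in E}\|X_{ij}-Y_{ij}\|\quad\text{subject to }X_{ii}=I_d,\ X\succeq0 .
\end{equation}
On the complete graph it is proved in \cite{WS} to be exact for $p>0.457$ when $d=2$ and for $p>0.492$ when $d=3$. Some such restriction is necessary. The feasible matrix $X=I_{nd}$ costs $\sqrt d$ per edge. The true Gram matrix costs $(1-p)\E\|Z-I_d\|$ per edge on average, where $Z$ is Haar distributed, and $\E\|Z-I_d\|>\|\E Z-I_d\|=\sqrt d$. Hence \eqref{eq:WS} fails for all $p$ below a positive constant.

On the Erd\H{o}s--R\'enyi graph $\cG(n,p_1)$, Liu, Li and So \cite{ReSync} proved that a subgradient method for the non-convex LUD cost is exact when $np^7p_1^2\gtrsim\log n$. Maunu and Lerman \cite{ML} tolerate a fraction $1/(d(d-1)+2)$ of adversarial outliers at each vertex of a well-connected graph, given a good initialization.

\subsection{Cycle-Based Methods}

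Lerman and Shi \cite{CEMP} pass messages between edges and triangles. Li, Shi and Lerman \cite{LongSync} use cycles of any fixed length. As the length grows, their condition for exact recovery on $\cG(n,p_1)$ approaches $np^{7/3}p_1\gtrsim\log n$. They compare it with the benchmark $np^2p_1\gtrsim\log n$, which Theorem \ref{thm:stable} attains.

\subsection{General Graphs}

For finite cyclic groups, Chen, Suh and Goldsmith \cite{CSG} related exact recovery to the minimum cut, using exhaustive search. Percolation gives impossibility results on general graphs \cite{AB,PW}, and weak recovery on grids at low noise is treated in \cite{grids}. Efficient algorithms for arbitrary constraint graphs with random corruptions are known for unique games \cite{KMM}, correlation clustering \cite{MMV} and Boolean constraints \cite{GHKM}. On graphs without expansion, these results either bound the objective value or give up a small fraction of the constraints. They are the closest in method to Section \ref{sec:stable}. Stability requires more: the effect of the outliers must be bounded by a small multiple of the estimation error itself, with no additive term.

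\section{A Lifted Semidefinite Relaxation of LUD}\label{sec:relax}

Program \eqref{eq:WS} can lower its cost by averaging rotations before it takes the norm. We take the norm first and average afterwards.

Fix an accuracy $\zeta\in(0,1]$ and a $\zeta$-net $\cN\subset SO(d)$ with $|\cN|\le(C/\zeta)^{d(d-1)/2}$. Introduce a variable $x_i\in\cN$ for each vertex. A \emph{feasible point} $\mu$ consists of a probability distribution for $(x_i)_{i\in S}$ for every set $S$ of at most three vertices, subject to two conditions.
\begin{enumerate}
\item The distributions have consistent marginals. Hence the expectation $\pE f$ is well defined for any function $f$ of at most three variables. We extend it to sums of such functions term by term.
\item The matrix with entries $\pE[1_{x_i=x}1_{x_j=y}]$, indexed by $(i,x),(j,y)\in V\times\cN$, is positive semidefinite.
\end{enumerate}
The relaxation is
\begin{equation}\label{eq:lifted}
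\min_{\mu\text{ feasible}}\ \sum_{e=(i,j)\in E}\pE\,\|x_i^Tx_j-Y_e\| .
\end{equation}
Relaxations by local distributions are standard in constraint satisfaction. In synchronization, optimization over distributions of the ratios was proposed by Bandeira, Chen, Lederman and Singer \cite{NUG}. Our contribution is the analysis.

A \emph{solution} is any feasible point whose cost is within $m\zeta$ of the minimum. One can be computed in time polynomial in $m$ and $1/\zeta$ by the ellipsoid method. Indeed, \eqref{eq:lifted} has $O(n^3|\cN|^3)$ bounded variables, and within its affine hull the feasible set contains a ball of inverse polynomial radius around the uniform distributions.

The estimate of the Gram matrix is $\hat G_{ij}=\pE[x_i^Tx_j]$. We measure its error by
\[
D(i,j)=\pE\,\|x_i^Tx_j-G_{ij}\|\ \ge\ \|\hat G_{ij}-G_{ij}\|,\qquad D(F)=\sum_{(i,j)\in F}D(i,j)\quad(F\subset E).
\]
Appendix \ref{app:round} rounds $\hat G$ to rotations whose expected total error over the edges is at most $C\log n\cdot D(E)$.

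\section{Stable Recovery of the Gram Matrix}\label{sec:stable}

\subsection{Main Theorem}

For $A\subset E$, let $\cL_A$ be the unnormalized Laplacian of $(V,A)$. Let $\lambda_2$ be the second smallest eigenvalue of $\cL_E$, and let $\Delta$ be the maximum degree.

\begin{theorem}\label{thm:stable}
Let $\cG$ be any graph, let $R_1,\dots,R_n$ be any rotations, and let the $R_e$ follow \eqref{eq:model}. For a sufficiently large constant $C$, put
\begin{equation}\label{eq:eta}
L=\log(m/\zeta),\qquad \eta=C\min\Big\{\frac{L^{7/2}}{\sqrt k},\ \frac{\sqrt{\Delta L}}{\lambda_2}\Big\}.
\end{equation}
With probability at least $1-1/m$, the following holds simultaneously for all observations $(Y_e)$, all $A\subset E$ and all $\alpha\ge0$ such that $\cL_A\preceq\alpha\cL_E$ and $2\alpha+\eta<p$. Every solution of \eqref{eq:lifted} satisfies
\begin{equation}\label{eq:main}
\sum_{e\in E}\|\hat G_e-G_e\|\ \le\ D(E)\ \le\ \frac{2\sum_{e\notin A}\|Y_e-R_e\|+3m\zeta}{p-2\alpha-\eta}.
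\end{equation}
If $p=1$, this holds deterministically with $\eta=0$.
\end{theorem}

The set $A$ holds adversarial outliers, whose size does not enter the bound. The program does not need to know $p$, $A$ or the noise level. In the following remarks we take $\zeta=m^{-4}$.

\paragraph{Remark (stability)}
Let $A=\emptyset$ and $p\ge2\eta$, which holds once $p^2k\ge C\log^7m$. Suppose that the good edges are perturbed by $\epsilon$ on average, in any manner, and the bad edges are left as they are. Since $|H|\le2pm$ with high probability, the mean error per edge is at most $8\epsilon+6\zeta/p$. This holds for every $\epsilon\ge0$. It covers, for instance, a sequence of frames in which each is compared with the next $Cp^{-2}\log^7n$ frames.

\paragraph{Remark (exactness)}
Suppose also that $Y_e=R_e$ for all $e$. Since $\lambda_2\le2k$ and $\Delta\ge k$, the condition $p\ge2\eta$ implies $p^2k\ge C\log m$. Hence each edge has error at most $\tau=6m^{-2}$, and $H$ is connected with probability $1-O(1/m)$ \cite{Karger}. A Haar distributed rotation lies within $2\tau$ of a given one with probability $O(\tau)$. So with probability $1-O(1/m)$ the edges with $\|\hat G_e-Y_e\|\le\tau$ are precisely the good ones, and a spanning tree of them gives the rotations exactly.

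\paragraph{Remark (random graphs)}
If $np_1\ge C\log n$, then $\cG(n,p_1)$ has $\Delta\le2np_1$ and $\lambda_2\ge np_1/2$ with high probability. The second term in \eqref{eq:eta} then gives exact and stable recovery for $np^2p_1\ge C\log n$. On the complete graph, $p\ge C\sqrt{\log n/n}$ suffices.

\paragraph{Remark (adversarial outliers)}
If each vertex meets at most $a$ edges of $A$, then $\cL_A\preceq(2a/\lambda_2)\cL_E$. The theorem therefore applies when $a<(p-\eta)\lambda_2/4$. For $p=1$ this allows any fraction below $1/4$ at each vertex of a complete graph, and any fraction below $1/4-1/(2\sqrt\Delta)$ on a Ramanujan graph, for every $d$ and without initialization. For the group $\{\pm1\}$, the condition $\alpha<1/2$ is the known condition for tightness of the usual semidefinite relaxation; see \cite{GHKM}.

\subsection{Proof of Theorem \ref{thm:stable}}

A Haar distributed measurement has the same expected distance from every rotation. So in expectation, a feasible point costs $pD(E)$ more than the truth. We show that the fluctuation around this value is at most $\eta D(E)$, uniformly over feasible points.

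The error $D$ is both a pseudometric and a squared Euclidean distance. The first property lets us gather the endpoints of the edges into groups along a spanning tree. Among $\lfloor k/2\rfloor$ disjoint spanning trees, one has $D$-length $O(D(E)/k)$, so the gathering is cheap. The graph on the groups has large degree and can be split into expanders, where the second property lets us use matrix concentration.

\subsubsection{Separating the mean from the fluctuation}

Put $z_i=x_iR_i^T$, and for $e=(i,j)$ put $Z_e=R_iR_eR_j^T$. The $Z_e$ are independent. Each equals $I_d$ with probability $p$ and is otherwise Haar distributed. The variables $z_i$ take values in the fixed set $\cZ=\bigcup_i\cN R_i^T$, which has at most $e^{CL}$ elements. By invariance of the norm,
\[
D(i,j)=\pE\|z_i-z_j\|,\qquad \|x_i^Tx_j-R_e\|=\|z_iZ_e-z_j\|,\qquad \|G_e-R_e\|=\|Z_e-I_d\| .
\]
For $x,y\in SO(d)$ define
\[
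\varphi_e(x,y)=\|xZ_e-y\|-\|Z_e-I_d\|-p\|x-y\| .
\]
Then
\begin{equation}\label{eq:split}
\pE\|x_i^Tx_j-R_e\|-\|G_e-R_e\|=pD(i,j)+\pE\varphi_e(z_i,z_j).
\end{equation}
The function $\varphi_e$ vanishes when $x=y$ and is $2$-Lipschitz in each argument. It equals $(1-p)\|x-y\|$ if $e$ is good, and it has conditional mean $-p\|x-y\|$ if $e$ is bad. Hence $\E\varphi_e(x,y)=0$ for all $x,y$.

\begin{proposition}\label{prop:fluct}
With probability at least $1-1/m$, every feasible point satisfies
\[
\Big|\sum_{e=(i,j)\in E}\pE\varphi_e(z_i,z_j)\Big|\le\eta D(E).
\]
\end{proposition}

The next three subsections prove this proposition.

\subsubsection{Observations on $\varphi_e$ and $D$}

\begin{lemma}\label{lem:embed}
There is a map $\Phi$ from $SO(d)$ to a real Hilbert space with $\|\Phi(x)-\Phi(y)\|^2=\|x-y\|$ and the following property. Let $\cH$ be the span of $\{\Phi(x)-\Phi(y):x,y\in\cZ\}$. There are independent random operators $Q_e$ on $\cH$, with $\E Q_e=0$ and $\|Q_e\|_2\le4$, such that for all $x,y,u\in\cZ$
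\begin{equation}\label{eq:second}
\varphi_e(x,y)=\varphi_e(x,u)+\varphi_e(u,y)+\big\langle Q_e(\Phi(x)-\Phi(u)),\,\Phi(y)-\Phi(u)\big\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ range over the unit sphere of $\mathbb R^{d\times d}$ and $t$ over $[-\sqrt d,\sqrt d]$, with uniform measure. Let $\Phi(x)$ be the indicator function of $\{(g,t):\langle g,x\rangle>t\}$. In $L^2$, the quantity $\|\Phi(x)-\Phi(y)\|^2$ is proportional to $\int|\langle g,x-y\rangle|\,dg$, and hence to $\|x-y\|$. Scale the measure to obtain equality.

For $Z\in SO(d)$, the operator $(U_Zf)(g,t)=f(gZ^T,t)$ is orthogonal, and $U_Z\Phi(x)=\Phi(xZ)$. Thus $\varphi_e(x,y)$ equals $2\langle(pI-U_{Z_e})\Phi(x),\Phi(y)\rangle$ plus a function of $x$ and a function of $y$. The last two cancel in $\varphi_e(x,y)-\varphi_e(x,u)-\varphi_e(u,y)+\varphi_e(u,u)$. Since $\varphi_e(u,u)=0$, we obtain \eqref{eq:second}, where $Q_e$ is the compression of $2(pI-U_{Z_e})$ to $\cH$. Taking expectations in \eqref{eq:second} gives $\E Q_e=0$, because the vectors $\Phi(x)-\Phi(u)$ span $\cH$.
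\end{proof}

\begin{lemma}\label{lem:D}
Every feasible point has the following properties.
\begin{enumerate}
\item $D$ satisfies the triangle inequality.
\item If $w=\sum_iw_i(x_i)$ is a sum of vector-valued functions of single variables and $Q$ is a square matrix, then $|\pE\langle w,Qw\rangle|\le\|Q\|_2\,\pE\|w\|^2$.
\item If $\cL_A\preceq\alpha\cL_E$, then $D(A)\le\alpha D(E)$.
\item Let $(P,E_P)$ be a multigraph whose Laplacian has second eigenvalue at least $\lambda>0$, and let $v:P\to V$ be any map. Then some $o\in V$ satisfies
\[
\sum_{a\in P}D(v(a),o)\le\frac2\lambda\sum_{(a,b)\in E_P}D(v(a),v(b)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 holds because any three variables have a joint distribution. The semidefinite constraint says that $\pE\|w\|^2\ge0$ for every $w$ as in part 2. Applying this to $(\|Q\|_2I\pm\frac12(Q+Q^T))^{1/2}w$ gives part 2.

The same constraint shows that the matrix $\pE\langle\Phi(z_i),\Phi(z_j)\rangle$ is positive semidefinite. So there are Euclidean vectors $\xi_i$ with $D(i,j)=\|\xi_i-\xi_j\|^2$. Part 3 follows by applying $\cL_A\preceq\alpha\cL_E$ to each coordinate. In the same way, the variational formula for the second eigenvalue gives
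\[
\frac{\lambda}{2|P|}\sum_{a,b\in P}D(v(a),v(b))\le\sum_{(a,b)\in E_P}D(v(a),v(b)).
\]
Choosing $o=v(b)$ for the best $b$ gives part 4.
\end{proof}

\subsubsection{Bounding the fluctuation along a hierarchy}

An edge $e=(i,j)$ has two \emph{half-edges}, $e^-$ at $i$ and $e^+$ at $j$. A \emph{hierarchy} of height $h$ and width $B$ on a set $F\subset E$ consists of the following data.
\begin{itemize}
\item There are nested partitions of the half-edges of $F$ into \emph{blocks}, at levels $0$ (finest) to $h$ (top). Blocks at different levels count as distinct. The half-edges in a block of level $0$ all sit at one vertex. The largest block sizes $b_0,\dots,b_h$ of the levels satisfy $\sum_tb_t\le2B$.
\item Each block $a$ has a representative $v(a)$, the vertex of one of its half-edges.
\item The top blocks are grouped into \emph{parts}. We write $F^\circ$ for the set of edges whose two half-edges lie in the same part.
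\end{itemize}
Suppose that a root in $V$ is chosen for each part. Let $o(a)$ be the root of the part containing the block $a$. Let $v'(a)=o(a)$ if $a$ is a top block, and otherwise let $v'(a)$ be the representative of the parent of $a$.

\begin{lemma}\label{lem:hier}
Fix a hierarchy with $h\le\log_2m$. With probability at least $1-m^{-3}$, for every feasible point and every choice of roots,
\[
\Big|\sum_{e=(i,j)\in F^\circ}\pE\varphi_e(z_i,z_j)\Big|\le C\sqrt{(h+1)BL}\ \sum_aD(v(a),v'(a)).
\]
\end{lemma}

\begin{proof}
For $e=(i,j)\in F^\circ$, let $o$ be the root of its part, and apply \eqref{eq:second} with $(x,y,u)=(z_i,z_j,z_o)$. This identity involves three variables, so it is preserved by $\pE$. As $a$ runs upwards through the blocks containing $e^-$, the pairs $(v(a),v'(a))$ form a chain from $i$ to $o$. The same holds for $e^+$ and $j$.

\emph{The first two terms of \eqref{eq:second}.} For a block $a$ and $x,x',u\in\cZ$, put
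\[
f_a(x,x',u)=\sum_{e\in F^\circ:\,e^-\in a}\big[\varphi_e(x,u)-\varphi_e(x',u)\big]+\sum_{e\in F^\circ:\,e^+\in a}\big[\varphi_e(u,x)-\varphi_e(u,x')\big].
\]
By telescoping along the chains and using $\varphi_e(u,u)=0$, the first two terms contribute
\[
\sum_a\pE f_a(z_{v(a)},z_{v'(a)},z_{o(a)}).
\]
Grouped by edges, $f_a(x,x',u)$ is a sum of at most $2B$ independent centered variables, each bounded by $4\|x-x'\|$. There are at most $e^{CL}$ choices of $(a,x,x',u)$. By Hoeffding's inequality, with probability at least $1-m^{-3}/2$ all of them satisfy
\[
|f_a(x,x',u)|\le C\sqrt{BL}\,\|x-x'\| .
\]
Integrating against the joint distribution of the three variables bounds the contribution by $C\sqrt{BL}\sum_aD(v(a),v'(a))$.

\emph{The last term of \eqref{eq:second}.} Let $w=(w_a)_a$, where $w_a=\Phi(z_{v(a)})-\Phi(z_{v'(a)})\in\cH$. Let $\chi_e^\pm$ be the indicator vector of the set of $h+1$ blocks containing $e^\pm$. By telescoping, the last term contributes $\pE\langle w,Qw\rangle$, where
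\[
Q=\sum_{e\in F^\circ}\chi_e^+(\chi_e^-)^T\otimes Q_e .
\]
The matrix $Q$ depends neither on the feasible point nor on the roots, and its dimension is at most $e^{CL}$.

We use the matrix Hoeffding inequality \cite[Theorem 1.3]{Tropp}. It states that if $X_e$ are independent centered symmetric $N\times N$ matrices with $X_e^2\preceq M_e$ for fixed matrices $M_e$, then
\[
\PP\Big(\lambda_{\max}\Big(\sum_eX_e\Big)\ge t\Big)\le Ne^{-t^2/(8\sigma^2)},\qquad\sigma^2=\Big\|\sum_eM_e\Big\|_2 .
\]
Let $X_e=\bigl(\begin{smallmatrix}0&S_e\\S_e^T&0\end{smallmatrix}\bigr)$, where $S_e$ is the summand of $Q$. Then $\lambda_{\max}(\sum_eX_e)=\|Q\|_2$, and we may take
\[
M_e=16(h+1)\operatorname{diag}\big(\chi_e^+(\chi_e^+)^T,\ \chi_e^-(\chi_e^-)^T\big)\otimes I .
\]
The Gram matrix of all the vectors $\chi_e^\pm$ is a sum over levels $t$ of block diagonal matrices, whose blocks are all-ones matrices of size at most $b_t$. Its norm is at most $2B$. Therefore $\|\sum_e\chi_e^\pm(\chi_e^\pm)^T\|_2\le2B$ and $\sigma^2\le32(h+1)B$.

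It follows that $\|Q\|_2\le C\sqrt{(h+1)BL}$ with probability at least $1-m^{-3}/2$. Since $\pE\|w\|^2=\sum_aD(v(a),v'(a))$, part 2 of Lemma \ref{lem:D} completes the proof.
\end{proof}

\subsubsection{Constructing the hierarchies}

The next lemma uses the usual recursive decomposition of a graph into expanders \cite{KVV}.

\begin{lemma}\label{lem:build}
Let $v_1,\dots,v_n$ be an ordering of $V$, let $B=2^h\le m$, and let $F\subset E$ be nonempty. There is a hierarchy on $F$ of height $h$ and width $B$, depending only on these data, with $|F^\circ|\ge|F|/2$ and the following property. For every feasible point, the roots can be chosen so that
\[
\sum_aD(v(a),v'(a))\le CL^2\Big(\frac{D(F^\circ)}B+\Lambda\Big),\qquad\text{where }\Lambda=\sum_{t=1}^{n-1}D(v_t,v_{t+1}).
\]
\end{lemma}

\begin{proof}
List the half-edges of $F$ in the order of their vertices. The blocks of level $t$ are the consecutive runs of $2^t$ half-edges, the last run being possibly shorter. Represent each block by its first vertex. The edges of $F$ define a multigraph on the top blocks, with degrees at most $B$.

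Put $\delta=1/(8\log_2(2m))$, and start with a single part. Whenever a part $P$ has a nonempty subset $S$ with $|S|\le|P|/2$ that is joined to $P\setminus S$ by fewer than $\delta B|S|$ edges, split $P$ into $S$ and $P\setminus S$. If there is only one top block, nothing is split. Otherwise there are at most $4|F|/B$ top blocks, and each lies on the smaller side of at most $\log_2(2m)$ splits. So at most $4\delta|F|\log_2(2m)=|F|/2$ edges are cut.

By Cheeger's inequality (see \cite{HLW}), a multigraph with degrees at most $B$ and edge expansion at least $\delta B$ has second Laplacian eigenvalue at least $\delta^2B/2$. This applies to every final part with more than one block.

Now fix a feasible point. For a block $a$, let $\Lambda_a$ be the sum of $D(v_t,v_{t+1})$ between the first and last vertices of $a$. Any two vertices of $a$ are at distance at most $\Lambda_a$. On each level, $\sum_a\Lambda_a\le\Lambda$. A block has at most two children, and the first child has the same representative as the block. Hence the blocks below the top level contribute at most $h\Lambda$.

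For a part with one block, take its representative as the root. For the other parts, choose the root by part 4 of Lemma \ref{lem:D}. An edge $(i,j)$ joining top blocks $a$ and $b$ satisfies $D(v(a),v(b))\le D(i,j)+\Lambda_a+\Lambda_b$. Each top block has at most $B$ half-edges, so the top blocks contribute at most
\[
\frac4{\delta^2B}\big(D(F^\circ)+B\Lambda\big).
\]
Since $h$ and $1/\delta$ are at most $CL$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fluct}]
For the second term in \eqref{eq:eta}, take $F=E$, $h=0$ and $B=\Delta$, with one block for each vertex and a single part. By part 4 of Lemma \ref{lem:D}, some root $o$ has $\sum_iD(i,o)\le2D(E)/\lambda_2$. Lemma \ref{lem:hier} gives the claim.

For the first term we may assume $k\ge2L$, since the claim always holds with $\eta=2$. Choose $B=2^h$ with $k/(2L)<B\le k/L$. By the theorem of Nash-Williams and Tutte \cite{NW,Tutte}, a $k$-edge-connected graph contains $\lfloor k/2\rfloor$ edge-disjoint spanning trees. Fix such trees.

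For each tree $T$, order the vertices by their first visits in a depth-first traversal. The traversal crosses each edge of $T$ twice, so $\Lambda\le2D(T)$. Apply Lemma \ref{lem:build} to $F=E$, then to $E\setminus F^\circ$, and so on. After at most $1+\log_2m$ steps the sets $F^\circ$ partition $E$.

Over all the trees this gives at most $m^2$ hierarchies, none of which depends on the measurements. With probability at least $1-1/m$, Lemma \ref{lem:hier} holds for all of them.

On this event, consider any feasible point and choose the tree $T$ that minimizes $D(T)$. Then $\Lambda\le2D(E)/\lfloor k/2\rfloor\le6D(E)/k$, so $L\Lambda\le6D(E)/B$. Summing over the hierarchies of this tree gives
\[
\Big|\sum_{e\in E}\pE\varphi_e(z_i,z_j)\Big|\le CL\sqrt B\cdot L^2\Big(\frac{D(E)}B+L\Lambda\Big)\le\frac{CL^3}{\sqrt B}D(E)\le\frac{CL^{7/2}}{\sqrt k}D(E).\qedhere
\]
\end{proof}

\subsubsection{Finishing the proof}

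For $e=(i,j)$ let $\Gamma_e(Y)=\pE\|x_i^Tx_j-Y\|-\|G_e-Y\|$. The triangle inequality gives
\[
|\Gamma_e(Y)|\le D(i,j),\qquad|\Gamma_e(Y)-\Gamma_e(Y')|\le2\|Y-Y'\| .
\]
The point mass at the net points nearest to $R_1,\dots,R_n$ is feasible, and it costs at most $\sum_e\|G_e-Y_e\|+2m\zeta$. So every solution has $\sum_e\Gamma_e(Y_e)\le3m\zeta$. By \eqref{eq:split} and Proposition \ref{prop:fluct},
\[
(p-\eta)D(E)\le\sum_e\Gamma_e(R_e)\le3m\zeta+2D(A)+2\sum_{e\notin A}\|Y_e-R_e\| .
\]
Part 3 of Lemma \ref{lem:D} gives $D(A)\le\alpha D(E)$, and \eqref{eq:main} follows. If $p=1$, all the $\varphi_e$ vanish, so we may take $\eta=0$. \qed

\section{Limits of Stable Recovery}\label{sec:lower}

Given $\cG$ and $p$, call an estimator \emph{$K$-stable} if for all $R_1,\dots,R_n$, with probability at least $3/4$, it satisfies
\begin{equation}\label{eq:Kstable}
\sum_{e\in E}\|\hat G_e-G_e\|\le\frac Kp\sum_{e\in E}\|Y_e-R_e\|+\frac12\qquad\text{for all }(Y_e).
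\end{equation}
The factor $1/p$ is the natural normalization, since only about $pm$ edges carry information. By Theorem \ref{thm:stable}, the relaxation is $4$-stable when $p^2k\ge C\log^7m$. Apart from the logarithms, this condition is necessary on every graph.

\begin{theorem}\label{thm:lower}
Let $\cG$ be any graph and let $K\ge1$. If a $K$-stable estimator exists, then $p^2k\ge cK^{-d(d-1)/2}$.
\end{theorem}

\begin{proof}
Let $S$ be one side of a cut with $k$ edges. Let $O$ be the rotation by $\pi$ in a coordinate plane, so that $O=O^T$ and $\|O-I_d\|=2\sqrt2$. Consider two hypotheses. Under the first, every $R_i$ is $I_d$. Under the second, $R_i=O$ for $i\in S$ and $R_i=I_d$ otherwise.

Let $\epsilon=1/(20K)$, and let $\nu\ge cK^{-d(d-1)/2}$ be the Haar measure of a ball of radius $\epsilon$. On each good edge of the cut, let $Y_e$ be uniform in the ball of radius $\epsilon$ around $R_e$, independently. On all other edges let $Y_e=R_e$.

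Off the cut, the two hypotheses give the same law. On the cut, the $Y_e$ are independent, with Haar densities of the form $1-p+p\nu^{-1}1_{\rm ball}$. Each has $\chi^2$-divergence at most $p^2/\nu$ from Haar measure, so their joint law has divergence at most $e^{p^2k/\nu}-1$. The total variation distance between the hypotheses is therefore at most $(e^{p^2k/\nu}-1)^{1/2}$. If $p^2k\le\nu/200$, it is less than $0.1$.

With probability at least $0.9$, the cut has at most $10pk$ good edges, and then the right side of \eqref{eq:Kstable} is at most $k$. So under each hypothesis, the total error on the cut is at most $k$ with probability at least $0.65$. No estimate achieves this for both hypotheses, since they differ by $2\sqrt2\,k$ on the cut. The total variation distance is thus at least $0.3$, and so $p^2k>\nu/200$.
\end{proof}

\paragraph{Remark}
The constant in the condition $2\alpha<p$ is also optimal. Fix $p$, take the complete graph, and use the two hypotheses above with $|S|=n/2$. Let the adversary replace each good measurement across the cut, with probability $1/2$, by its value under the other hypothesis. The observations then have the same law under both. With high probability each vertex meets $(1+o(1))pn/4$ altered edges. Since $\lambda_2=n$, this corresponds to $\alpha=(1+o(1))p/2$.

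\section{Exact Recovery at the Percolation Threshold}\label{sec:exact}

\subsection{Main Theorems}

When the good measurements are very accurate, recovery is possible far below the threshold for stability. Let $\cG_{p_0}$ denote bond percolation, the random subgraph that keeps each edge independently with probability $p_0$. The \emph{2-edge-connected components} of a graph are the connected components that remain after its bridges are deleted. The limits of exact recovery are as follows; the proof is in Appendix \ref{app:converse}.

\begin{theorem}\label{thm:converse}
Let the $R_i$ be independent and Haar distributed, and let $Y_e=R_e$. No estimator recovers all the ratios exactly with probability greater than $\PP(\cG_p\text{ is connected})$. For any vertices $u$ and $v$, every estimator of $G_{uv}$ is wrong with probability at least
\[
(1-p)\,\PP(u\text{ and }v\text{ lie in different 2-edge-connected components of }\cG_p).
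\]
\end{theorem}

We reach these limits efficiently, at the price of an arbitrarily small increase in $p$. Our algorithm partitions $V$ into clusters and labels each edge inside a cluster as good or bad. Call its output \emph{valid} if all the labels are correct and the good edges inside each cluster connect it. Given a valid output, products along good paths yield all the ratios within each cluster. They are exact if $Y_e=R_e$. If $\|Y_e-R_e\|\le\epsilon$ for all $e$, their error is at most $\epsilon$ times the length of the path. Below, $C_0$ is an absolute constant, and time is counted in arithmetic operations.

\begin{theorem}\label{thm:perc}
Let $\cG$ be any graph, let $1/m\le p_0<p$, and put
\[
\theta=\frac{\log(4/(p-p_0))}{\log(p/p_0)},\qquad T=m^{C_0(1+\theta)} .
\]
There is a randomized algorithm with running time $O(T)$, and a coupling with $\cG_{p_0}$, such that the following holds with probability $1-O(1/m)$. For all observations with $\max_e\|Y_e-R_e\|\le1/T$, the output is valid, and every 2-edge-connected component of $\cG_{p_0}$ lies within a single cluster.
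\end{theorem}

The time is polynomial for all fixed $p_0<p$. It is also polynomial for vanishing rates, provided that $p\ge p_0^{1-\gamma}$ for a fixed $\gamma>0$. When the goal is to recover all the rotations, the exponent improves.

\begin{theorem}\label{thm:exact}
Fix $\gamma\in(0,1]$. Consider any sequence of graphs with $n\to\infty$, and rates $p\ge(1+\gamma)p_0$, such that $\PP(\cG_{p_0}\text{ is disconnected})\le\beta$ with $\beta\to0$. Put
\[
T=m^{C_0}\Big(\frac8{\gamma p}\Big)^{4+8\log n/\log\log(1/\beta)} .
\]
There is a randomized algorithm with running time $O(T)$ such that, with probability $1-o(1)$, for all observations with $\max_e\|Y_e-R_e\|\le1/T$, the output is valid and has a single cluster.
\end{theorem}

\paragraph{Remark}
For fixed $p$ we have $T=m^{C_0+o(1)}$, however small $p$ and $\gamma$ are. On $\cG(n,p_1)$ with $npp_1\ge(1+\gamma')\log n$ for a fixed $\gamma'>0$, the theorem applies with high probability with $\beta=n^{-\Omega(1)}$. It gives exact recovery in polynomial time whenever $1/p$ is at most polylogarithmic. If $npp_1\le(1-\gamma')\log n$, the good edges leave isolated vertices, and recovery is impossible.

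\subsection{Proof of Theorems \ref{thm:perc} and \ref{thm:exact}}

The algorithm repeatedly contracts good cycles of length at most $\ell=O(\log m)$. When none remains, a slight thinning of the good edges destroys all the longer cycles as well. The difficulty is that there may be $n^{\Theta(\ell)}$ cycles to examine. We show that it is enough to simulate percolation polynomially many times and to examine only shortest paths in the simulated graphs.

\subsubsection{Describing the algorithm}

Let $\ell\ge2$ be an integer, to be chosen later, and put
\[
s=\sqrt{p_0/p},\qquad r=p(1-s)/2,\qquad N=\lceil m^3r^{-2\ell}\rceil,\qquad\epsilon_0=1/(m^4N).
\]
A cycle of $\cG$ \emph{passes the test} if the product of the $Y_e$ around it is within $n\epsilon_0$ of $I_d$. Number the edges, and give the $t$-th edge the weight $1+2^{-t}$. Distinct paths then have distinct weights, and a path with fewer edges is lighter.

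For a forest $F$, let $\cG/F$ be the multigraph obtained by contracting the components of $F$ and deleting loops. Two parallel edges form a cycle of length two. Each cycle of $\cG/F$ lifts to a unique cycle of $\cG$ by inserting paths of $F$.

\begin{enumerate}
\item Draw $E_1\subset E$ by percolation at rate $s$, and $W_1,\dots,W_N\subset E$ by percolation at rate $r$, all independently. Set $F=\emptyset$.
\item For each edge $e\in E_1$ of $\cG/F$ and each $W_j$, find the lightest path in $\cG/F$ that joins the ends of $e$ using edges of $W_j\setminus\{e\}$. If it exists and has fewer than $\ell$ edges, close it with $e$, lift the cycle and test it. Mark $e$ if one of these tests passes.
\item Let $M$ be the set of edges that lie on a cycle of $\cG/F$ of length at most $\ell$ all of whose edges are marked. If $M\ne\emptyset$, add its edges to $F$ in numerical order, skipping those that would close a cycle, erase the marks, and return to step 2.
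\item Output the components of $F$ as the clusters. Label the edges of $F$ as good. Label any other edge inside a cluster as good if the cycle it forms with $F$ passes the test, and as bad otherwise.
\end{enumerate}
There are at most $n$ rounds and $2m^2N$ tests. The running time is $m^{O(1)}N$.

\subsubsection{Sampling short paths}

Let $\cP$ be a linearly ordered family of subsets of $E$, each of size at most $\ell$. Call $P\in\cP$ \emph{useful} for $X\subset E$ if no earlier member of $\cP$ is contained in $X\cup P$. This notion, and the idea of bounding the expected number of useful members, come from the work of Lovett, Wu and Zhang \cite{LWZ} on decision list compression. We need the following sampling version.

\begin{lemma}\label{lem:sample}
Let $S\subset E$ be drawn by percolation at rate $2r$, independently of $W_1,\dots,W_N$. With probability at least $1-r^{-2\ell}/N$, every $P\in\cP$ that is useful for $S$ is the first member of $\cP$ contained in $W_j$, for some $j$.
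\end{lemma}

\begin{proof}
Let $a(P)$ be the probability that $P$ is useful for $W_1$. Usefulness depends only on $W_1\setminus P$. So $P$ is the first member contained in $W_1$ with probability $\pi(P)=r^{|P|}a(P)\ge r^\ell a(P)$. These events are disjoint, and hence $\sum_Pa(P)\le r^{-\ell}$.

Usefulness is a decreasing property, and $S$ stochastically dominates the union of two independent copies of $W_1$. Therefore $P$ is useful for $S$ with probability at most $a(P)^2$. If $a(P)>0$, the probability that $P$ comes first in no $W_j$ is $(1-\pi(P))^N\le1/(Nr^\ell a(P))$. The probability of failure is thus at most $\sum_Pa(P)/(Nr^\ell)\le r^{-2\ell}/N$.
\end{proof}

\subsubsection{Contracting the good cycles}

Let $H_1=H\cap E_1$. Define the \emph{ideal process} by running step 3 repeatedly, starting from $F=\emptyset$, with exactly the edges of $H_1$ marked in each round. Its successive forests are functions of $H_1$ alone. Its final forest $F^*$ is contained in $H_1$, and $H_1/F^*$ has no cycle of length at most $\ell$.

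\begin{lemma}\label{lem:contract}
With probability $1-O(1/m)$, for all observations with $\max_e\|Y_e-R_e\|\le\epsilon_0$, the algorithm ends with $F=F^*$ and its output is valid.
\end{lemma}

\begin{proof}
First replace the test by a perfect one, which accepts a cycle exactly when all its edges are good. Condition on $H_1$. The other edges are then good independently, each with probability $p(1-s)/(1-ps)\ge2r$. So we can construct a set $S\subset H$ which, given $H_1$, is a percolation at rate $2r$ independent of the $W_j$.

For each forest $F$ of the ideal process and each edge $e$ of $\cG/F$, consider the paths in $\cG/F$ with fewer than $\ell$ edges that join the ends of $e$ and avoid $e$. Order them by weight. This gives at most $m^2$ families, all determined by $H_1$. With probability at least $1-1/m$, Lemma \ref{lem:sample} holds for all of them.

On this event, suppose that the algorithm has reached a forest $F$ of the ideal process. Let $e$ lie on a cycle of $H_1/F$ of length at most $\ell$. Then $H$ contains a path from the family of $(F,e)$. Let $P$ be the first such path. Since $S\cup P\subset H$, the path $P$ is useful for $S$. Hence it is tested in step 2, and $e$ is marked. Conversely, every marked edge lies in $H_1$. So the set $M$ agrees with that of the ideal process. By induction the algorithm ends with $F^*$, and its output is valid.

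It remains to compare the two tests. With the perfect test, the sequence of tested cycles is determined by $H$, $E_1$ and the $W_j$. It is independent of the values on the bad edges. A cycle has at most $n$ edges, so the products of the $Y_e$ and of the $R_e$ around it differ by at most $n\epsilon_0$. Thus a good cycle always passes.

For a cycle with a bad edge, the product of the $R_e$ is Haar distributed. The cycle can pass only if this product is within $2n\epsilon_0$ of $I_d$, which has probability at most $Cn\epsilon_0$. By a union bound, the two tests agree on the whole sequence, for all admissible observations, except with probability $2m^2N\cdot Cn\epsilon_0=O(1/m)$.
\end{proof}

\subsubsection{Finishing the proofs}

We take $\ell=2g$ for an integer $g$. Any two vertices of $H_1/F^*$ are then joined by at most one path of length at most $g$.

\begin{proof}[Proof of Theorem \ref{thm:perc}]
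Let $g=\lceil3\log m/\log(1/s)\rceil$. Since $p/p_0\le m$, we have $g\le7\log m/\log(p/p_0)$. Also $r\ge(p-p_0)/4$, so $r^{-2\ell}\le m^{28\theta}$. This gives the stated time and noise tolerance.

Obtain $H_0$ by keeping each edge of $H_1$ independently with probability $s$. Then $H_0$ has the law of $\cG_{p_0}$. We count cycles by a standard argument (cf.\ \cite{Sub}). A cycle of $H_1/F^*$ has length $t>2g$. It splits into $\lceil t/g\rceil\le2t/g$ paths of length at most $g$, and it is determined by the sequence of their endpoints. So there are at most $m^{2t/g}$ cycles of length $t$. Each survives in $H_0$ with probability $s^t\le m^{-3t/g}$. The probability that any survives is at most
\[
\sum_{2g<t\le n}m^{-t/g}\le1/m .
\]
If none survives, then $H_0/F^*$ is a forest. Every edge of $H_0$ between two clusters is then a bridge of $H_0$, so each 2-edge-connected component lies within one cluster. Lemma \ref{lem:contract} completes the proof.
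\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
We may increase $p_0$ to $p/(1+\gamma)$. Then $1-s\ge\gamma/4$ and $r\ge\gamma p/8$. Put
\[
\kappa=\big\lceil\sqrt{\log(1/\beta)}\,\big\rceil,\qquad g=\lceil\log n/\log\kappa\rceil .
\]
Since $2\ell=4g\le4+8\log n/\log\log(1/\beta)$, the time and noise tolerance are as stated.

Let $H_0$ be as in the previous proof. We use the sprinkling argument of \cite{ACCFR}. If $H_1$ has a cut with at most $\kappa$ edges, then $H_0$ is disconnected with conditional probability at least $(1-s)^\kappa$. So $H_1$ has such a cut with probability at most $\beta(4/\gamma)^\kappa=o(1)$.

Suppose that it has none, and that $F^*$ has more than one component. Then every vertex of $H_1/F^*$ has degree at least $\kappa+1$. More than $\kappa^g\ge n$ non-backtracking walks of length $g$ start at any given vertex. Their endpoints are distinct, because there is no cycle of length at most $2g$. This is impossible, so $F^*$ is a spanning tree. Now apply Lemma \ref{lem:contract}.
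\end{proof}

\section{Summary}\label{sec:summary}

Synchronization of rotations with random outliers has two thresholds on every graph. Stable recovery becomes possible when $p$ is about $1/\sqrt k$, and a lifted relaxation of LUD achieves this up to a polylogarithmic factor. Exact recovery becomes possible when the good edges connect the graph, and for fixed $p$ a randomized search for cycles comes arbitrarily close to this in polynomial time. Neither threshold involves the spectral gap. Theorem \ref{thm:lower} also explains the contrast between LUD and cycle-based algorithms noted in \cite{WS}: when $p^2k\to0$, every estimator amplifies perturbations by an unbounded factor.

Several questions remain. The power $\log^7m$ is unlikely to be optimal, and we do not know whether, for fixed $p$, stable recovery is possible all the way down to the percolation threshold. When $p$ is polynomially small and within a constant factor of that threshold, our algorithm takes quasi-polynomial time. Finally, the relaxation \eqref{eq:lifted} is much larger than \eqref{eq:WS}, the degree of its running time grows with $d$, and we have not tested either algorithm numerically. It would be useful to obtain the guarantee of Theorem \ref{thm:stable} from a method of practical cost.

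\appendix

\section{Rounding to Rotations}\label{app:round}

Let $\bar G_{ij}$ be a rotation nearest to $\hat G_{ij}$. Then $\|\bar G_{ij}-G_{ij}\|\le2D(i,j)$ for all pairs $i,j$.

On a graph with a large spectral gap, choose $o\in V$ uniformly and set $\hat R_i=\bar G_{oi}$. The inequality in the proof of part 4 of Lemma \ref{lem:D} gives
\[
\E_o\sum_i\|\hat R_i-R_o^TR_i\|\le4D(E)/\lambda_2 .
\]

On a general graph we use the theorem of R\"acke \cite{Racke}. It gives a distribution, computable in polynomial time, over trees whose leaves are the vertices of $\cG$. Each node $a$ of a tree is mapped to a vertex $v(a)$, with each leaf mapped to itself. Each tree edge $(a,b)$ is mapped to a path of $\cG$ from $v(a)$ to $v(b)$. If every edge $(i,j)\in E$ is routed along the image of the tree path from $i$ to $j$, then each edge of $\cG$ is used at most $C\log n$ times in expectation.

Sample such a tree and assign $I_d$ to its root. If a node $a$ has been assigned $X$, assign $X\bar G_{v(a)v(b)}$ to each child $b$. Let $\hat R_i$ be the rotation at the leaf $i$. Errors add along tree paths, and $D$ satisfies the triangle inequality. So $\|\hat R_i^T\hat R_j-G_{ij}\|$ is at most twice the $D$-length of the route of $(i,j)$. Therefore
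\[
\E\sum_{(i,j)\in E}\|\hat R_i^T\hat R_j-G_{ij}\|\le C\log n\cdot D(E).
\]

\section{Proof of Theorem \ref{thm:converse}}\label{app:converse}

Multiplying all the rotations in one component of $(V,H)$ on the left by a fixed rotation preserves both their law and the measurements. So, given $H$ and the measurements, the ratio of two vertices in different components is Haar distributed. This proves the first claim.

For the second, let $H'$ be the set of good edges that lie on a good cycle, and reveal $H'$ to the estimator. Suppose that $u$ and $v$ lie in different components of $(V,H')$. Given $H'$, the set $J=H\setminus H'$ is a percolation at rate $p$ on the contracted graph $\cG/H'$, conditioned to be a forest. Deleting an edge from a forest leaves a forest, so each edge belongs to $J$ with conditional probability at most $p$.

Each component of $H'$ has an independent Haar distributed common factor, and $J$ is a forest on these components. Hence, given $H'$ and $J$, the measurements outside $H'$ are independent and Haar distributed, and are independent of those on $H'$. Their law does not depend on $J$. Thus $J$ is independent of the measurements given $H'$.

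If $J$ does not join the components of $u$ and $v$, the estimate is almost surely wrong, by the first paragraph. If it does, then $G_{uv}$ is the product of the measurements along the joining path, completed through $H'$. Distinct paths of $\cG/H'$ almost surely have distinct products, since one of them uses an edge that the other does not. So the estimate can be right only if $J$ contains one particular nonempty path, which is determined by $H'$, the measurements and the estimate. This has conditional probability at most $p$. \qed

\end{document}
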